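\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Return times, random erasure and entropy for actions of discrete amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Wyner and Ziv and of Ornstein and Weiss, the time needed for a long block of an ergodic process to reappear is exponential in its length, with the entropy as exponent. Hochman showed that the lower bound in this statement holds over every countable amenable group, for patterns on any tempered F\o{}lner sequence and for any increasing sequence of search windows.

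We give a short proof of Hochman's theorem. We erase a sparse random selection of the patterns which reappear too early, and compare the entropy lost with the cost of pointing to their copies. The proof uses no covering lemma, no pointwise ergodic theorem and no form of the Shannon--McMillan--Breiman theorem. We also give brief proofs of the matching upper bound and of the bounds for recurrence densities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Consider a finite-valued ergodic $\mathbb{Z}$-process of entropy $h$. Its initial block of length $k$ first reappears after $2^{(h+o(1))k}$ steps. Wyner and Ziv \cite{WZ} proved this in probability, and Ornstein and Weiss proved it almost surely, first for $\mathbb{Z}$ \cite{OW93} and then for cubes in $\mathbb{Z}^d$ \cite{OW02}. For $\mathbb{Z}$ there is a short proof by Kontoyiannis \cite{Ko}, which conditions on the past of the process.

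The difficult half of these theorems is that patterns do not reappear too early, and the proofs of this half depend on the order structure of the group. Hochman \cite{Ho} proved it for all countable amenable groups, with no restriction on the shape of the windows in which the pattern is sought. Our purpose is to give a simpler proof of his theorem, in the same generality.

\subsection{Notation and preliminaries}

Let $G$ be a countably infinite amenable group with identity $e$. We fix a \emph{tempered F\o{}lner sequence} $\{F_k\}$. That is, the $F_k$ are nonempty finite subsets of $G$, we have $|sF_k\,\triangle\,F_k|=o(|F_k|)$ for each $s\in G$, and there is a constant $C$ such that
\[
|F_k^+|\le C|F_k|,\qquad\text{where }F_k^+=\bigcup_{j<k}F_j^{-1}F_k .
\]
A standing assumption of \cite{Ho} is that $|F_k|\ge k$. We assume only that $|F_k|/\log k\to\infty$. Logarithms are to base $2$.

For a finite set $\Sigma$, let $G$ act on $\Sigma^G$ by $(gx)(f)=x(fg)$. We write $x(K)$ for the restriction of $x$ to $K\subseteq G$, and $[\varphi]$ for the cylinder set of a pattern $\varphi\in\Sigma^K$. A \emph{process} is a random element $Y$ of such a space whose law is $G$-invariant. Its entropy is $h(Y)=\lim_n H(Y(F_n))/|F_n|$, where $H$ is Shannon entropy. Throughout, $X$ is an ergodic process with alphabet $\Sigma$, law $\mu$ and entropy $h$.

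We use the standard bound
\begin{equation}\label{eq:inf}
h(Y)\le \frac{H(Y(K))}{|K|}\qquad\text{for every nonempty finite }K\subseteq G ;
\end{equation}
see \cite{DFR}. It comes from Shearer's inequality, which says that $rH(Y(F))\le\sum_iH(Y(K_i))$ if each point of $F$ lies in at least $r$ of the sets $K_i$. Indeed, the sets $Kb$ with $b\in K^{-1}F_n$ cover each point of $F_n$ exactly $|K|$ times, and $|K^{-1}F_n|/|F_n|\to1$.

\subsection{Return times}

The pattern $x(F_k)$ \emph{repeats at} $g\in G$ if $x(ug)=x(u)$ for all $u\in F_k$. The repetition is \emph{disjoint} if $F_kg\cap F_k=\emptyset$, and it is \emph{in} a set $W$ if $g\in W$. Given finite sets $W_n\subseteq G$, called windows, let $R_k(x)$ be the least $n$ such that $x(F_k)$ has a disjoint repetition in $W_n$. Put $T_k=|W_{R_k}|$, with $T_k=\infty$ if there is no such $n$, and
\[
T_*=\liminf_{k\to\infty}\frac{\log T_k}{|F_k|},\qquad
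T^*=\limsup_{k\to\infty}\frac{\log T_k}{|F_k|}.
\]
The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{Ho}}]\label{thm:main}
For every increasing sequence $\{W_n\}$ of finite subsets of $G$, we have $T_*\ge h$ almost surely.
\end{thm}

As in \cite{OW93,OW02,Ho}, the underlying idea is that a pattern which reappears too early can be replaced by a cheap pointer to its copy. The obstacle is that the patterns and their copies overlap one another. Hochman overcomes it by extracting an ordered, almost disjoint family of patterns, through two multi-scale disjointification arguments. He codes the remaining sites using Lindenstrauss's covering lemma, a count of almost disjoint covers, and the pointwise ergodic and Shannon--McMillan--Breiman theorems.

We instead select patterns independently, all scales at once, with a small intensity $\delta$. The entropy saved and the cost of the pointers are both of order $\delta$, while a second moment estimate shows that overlaps cost only $O(\delta^{3/2})$. So nothing has to be made disjoint. Nor do the remaining sites have to be coded, because \eqref{eq:inf} bounds their entropy. Apart from \eqref{eq:inf}, only elementary probability and the basic properties of Shannon entropy are used.

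Two of the ingredients come from work on pointwise ergodic theorems. Selecting translates of $F_k$ with probability $\delta/|F_k|$ is the device behind Lindenstrauss's covering lemma \cite{Li}, where the selection is made recursively, one scale after another. The second moment estimate is a dual form of Shulman's $L^2$ maximal estimate for tempered sequences (see \cite{Te}), and we include its short proof.

The matching upper bound needs conditions on the windows. The following ones are Hochman's, except that our filling constants are the reciprocals of his.

\begin{defn}
Suppose $e\in W_n$ for all $n$. A finite list of translates $W_{n(i)}f_i$ is \emph{incremental} if $n(i)$ is nonincreasing and no $f_i$ belongs to an earlier member of the list. The sequence $\{W_n\}$ is
\begin{enumerate}
\item \emph{filling}, with constant $c$, if $\sum_i|W_{n(i)}|\le c\,|\bigcup_iW_{n(i)}f_i|$ for all incremental lists;
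\item \emph{quasi-filling} if it is increasing and each constant sequence $W_n,W_n,\ldots$ is filling with a constant $c_n$, where $\sum_nc_n|W_n|^{-t}<\infty$ for all $t>0$;
\item \emph{incompressible}, with constant $c$, if it is increasing and no point of $G$ lies in more than $c$ members of an incremental list.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{Ho}}]\label{thm:upper}
Let $\{W_n\}$ be a filling or quasi-filling sequence of sets of unbounded size, with $\log|W_n|/\log|W_{n-1}|\to1$. Then $T^*\le h$ almost surely.
\end{thm}

Unboundedness is clearly necessary here, and is implicit in \cite{Ho}. For increasing windows of this kind, the two theorems give $\frac1{|F_k|}\log T_k\to h$ almost surely.

\subsection{Recurrence densities}

Suppose $e\in W_n$. Consider the sets $Q$ with $e\in Q\subseteq W_n$ such that $x(F_k)$ repeats at every $g\in Q$ and the translates $F_kg$, $g\in Q$, are pairwise disjoint. Let $U_{k,n}(x)$ be the largest value of $|Q|/|W_n|$. With the convention $-\log0=\infty$, put
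\[
U^*=\limsup_{k\to\infty}\,\sup_n\frac{-\log U_{k,n}}{|F_k|},\qquad
U_*=\liminf_{k\to\infty}\,\inf_n\frac{-\log(U_{k,n}-1/|W_n|)}{|F_k|}.
\]

\begin{defn}
An \emph{interpolation sequence} is a filling sequence $\{\Lambda_i\}$ with two further properties. First, there is a constant $c$ such that $|\Lambda_iW_n|\le c|W_n|$ whenever $|\Lambda_i|\le|W_n|$. Second, given $0\le\beta<\gamma$, for all large $k$ some $i$ satisfies $2^{\beta|F_k|}\le|\Lambda_i|\le2^{\gamma|F_k|}$.
\end{defn}

\begin{thm}[{\cite[Theorems 1.8 and 1.11]{Ho}}]\label{thm:density}
If $\{W_n\}$ is filling, then $U^*\le h$ almost surely. If $\{W_n\}$ is incompressible and has an interpolation sequence, then $U_*\ge h$ almost surely.
\end{thm}

Section \ref{sec:lower} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:rest} is a complement, in which Theorems \ref{thm:upper} and \ref{thm:density} are proved. We do not revisit the examples of \cite{Ho}, or the variant for quasi-incompressible windows sketched there. Section \ref{sec:open} comments on the hypotheses.

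\section{The lower bound for return times}\label{sec:lower}

\subsection{Erasure and entropy}

To \emph{erase} a set $D\subseteq G$ from $X$ is to replace $X(f)$ by a new symbol $*$ for every $f\in D$. Erasing an almost invariant set of density $d$ removes at least a fraction $d$ of the entropy in the limit, however the set depends on $X$.

\begin{lem}\label{lem:erasure}
Let $\{D_L\}$ be a sequence of random subsets of $G$ such that each pair $(X,\one_{D_L})$ is a process, and let $Y_L$ be obtained by erasing $D_L$ from $X$. Suppose that
\[
\liminf_{L\to\infty}P(e\in D_L)\ge d,\qquad
\lim_{L\to\infty}P\big(\one_{D_L}(e)\ne\one_{D_L}(s)\big)=0\quad\text{for all }s\in G.
\]
Then $\liminf_L h(Y_L)\le(1-d)h$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $(X,\one_{D_L})$ converges in law to a process $(X,\one_D)$. Almost surely $D$ is $\emptyset$ or $G$, and $d'=P(D=G)\ge d$. The measure $A\mapsto P(X\in A,\,D=\emptyset)$ is invariant and dominated by $\mu$, so by ergodicity it equals $(1-d')\mu$. Hence the law of $Y_L$ converges to the mixture, with weights $1-d'$ and $d'$, of $\mu$ and the point mass on the constant configuration $*$. By \eqref{eq:inf}, for every $n$,
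\[
\liminf_Lh(Y_L)\le\lim_L\frac{H(Y_L(F_n))}{|F_n|}\le\frac{1+(1-d')H(X(F_n))}{|F_n|}.
\]
Now let $n\to\infty$.
\end{proof}

\subsection{An overlap lemma}

This is the only place in the proof where temperedness is needed.

\begin{lem}\label{lem:overlap}
Let $\{B_k\}$ be finitely many pairwise disjoint measurable subsets of $\Sigma^G$, and put
\[
m=\sum_km_k,\qquad m_k=\frac1{|F_k|}\sum_{u\in F_k}\one_{uB_k}.
\]
Then $\int m^2\,d\mu\le(2C+1)\sum_k\mu(B_k)$.
\end{lem}

\begin{proof}
Since $0\le m_k\le1$, we have $\int m_k^2\,d\mu\le\mu(B_k)$. If $j<k$, then $u^{-1}F_k\subseteq F_k^+$ for every $u\in F_j$, so
\[
\int m_jm_k\,d\mu=\frac1{|F_j||F_k|}\sum_{u\in F_j}\sum_{v\in F_k}\mu(B_j\cap u^{-1}vB_k)
\le\frac1{|F_k|}\sum_{w\in F_k^+}\mu(B_j\cap wB_k).
\]
The $B_j$ are disjoint, so the sum of this over $j<k$ is at most $|F_k^+|\mu(B_k)/|F_k|\le C\mu(B_k)$. Expanding $m^2$ gives the result.
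\end{proof}

\subsection{Proof of the lower bound for $T_*$}

We first treat the case of one window for each $k$.

\begin{prop}\label{prop:main}
Let $\alpha\ge0$, and let $V_k\subseteq G$ satisfy $|V_k|\le2^{\alpha|F_k|}$. Let $A_k$ be the set of $x$ such that $x(F_k)$ has a disjoint repetition in $V_k$. If $p=\mu(\limsup_kA_k)$ is positive, then $\alpha\ge h$.
\end{prop}

\begin{proof}
We may discard from $V_k$ every $g$ with $F_kg\cap F_k\ne\emptyset$. Fix $0<\delta<1$. For each $L\ge2$ choose $M\ge L$ so large that
\[
p_L=\mu(A_L\cup\dots\cup A_M)\longrightarrow p\qquad\text{as }L\to\infty .
\]
The objects constructed below depend on $L$, and $o(1)$ refers to $L\to\infty$ with $\delta$ fixed.

Order the finitely many pairs $(k,g)$ with $L\le k\le M$ and $g\in V_k$. Let $B_{k,g}$ be the set of $x$ for which $(k,g)$ is the first pair such that $x(F_k)$ repeats at $g$, and let $B_k=\bigcup_gB_{k,g}$. The sets $B_k$ are disjoint, and $\sum_k\mu(B_k)=p_L$.

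Given $X=x$, call $a\in G$ a \emph{candidate of type} $(k,g)$ if $ax\in B_{k,g}$. Its \emph{block} is $F_ka$ and its \emph{copy} is $F_kga$. These two sets are disjoint, and
\begin{equation}\label{eq:copy}
x(ua)=x(uga)\qquad\text{for all }u\in F_k.
\end{equation}
Select candidates independently, those of type $(k,g)$ with probability $\delta/|F_k|$. Let $Z(a)$ be the type of $a$ if $a$ is selected, and $0$ otherwise. Thus
\begin{equation}\label{eq:law}
P\big(Z(a)=(k,g)\big)=\frac{\delta\,\mu(B_{k,g})}{|F_k|}.
\end{equation}
Let $D$ be the set of points which lie in some selected block and in no selected copy, and let $Y$ be obtained by erasing $D$ from $X$. The construction commutes with the action of $G$, so $(X,Z,\one_D,Y)$ is a process.

\medskip\noindent\textbf{Step 1: $Y$ and $Z$ determine $X$.}
If $Y(f)\ne*$ then $X(f)=Y(f)$. Otherwise we can read from $Z$ a selected $a$, of type $(k,g)$ say, such that $f=ua$ with $u\in F_k$. The point $uga$ lies in a selected copy, so it has not been erased, and $X(f)=Y(uga)$ by \eqref{eq:copy}. Here $a=u^{-1}f$ and $uga=ugu^{-1}f$, so there is a finite set $K\ni e$ such that $Y(Kf)$ and $Z(Kf)$ determine $X(f)$ for every $f$. Therefore $H(X(F_n))\le H(Y(KF_n))+|KF_n|\,H(Z(e))$. Since $|KF_n\setminus F_n|/|F_n|\to0$ as $n\to\infty$, we get
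\begin{equation}\label{eq:decode}
h\le h(Y)+H(Z(e)).
\end{equation}

\medskip\noindent\textbf{Step 2: the cost of the pointers.}
Put $q(0)=1-1/L$ and $q(k,g)=2^{-\alpha|F_k|}/(k^2+k)$. These weights sum to at most $1$, so $H(Z(e))\le\mathbb{E}[-\log q(Z(e))]$. By \eqref{eq:law}, and because $\log k/|F_k|\to0$,
\begin{equation}\label{eq:cost}
H(Z(e))\le\log\frac L{L-1}+\delta\sum_{k=L}^M\mu(B_k)\Big(\alpha+\frac{\log(k^2+k)}{|F_k|}\Big)=\delta p\alpha+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: $D$ is almost invariant.}
Fix $s\in G$. If $D$ contains exactly one of $e$ and $s$, then so does some selected block or copy. There are $|F_k\,\triangle\,s^{-1}F_k|$ points $a$ for which $F_ka$ has this property, and equally many for which $F_kga$ has it. By \eqref{eq:law} and the F\o{}lner property,
\[
P\big(\one_D(e)\ne\one_D(s)\big)\le2\delta\sum_{k=L}^M\mu(B_k)\frac{|F_k\,\triangle\,s^{-1}F_k|}{|F_k|}=o(1).
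\]

\medskip\noindent\textbf{Step 4: the density of $D$.}
Given $X=x$, consider the candidates whose block contains $e$, and those whose copy contains $e$. No candidate is of both kinds. The selection probabilities of the two kinds sum to $\delta m(x)$ and $\delta m'(x)$ respectively, where $m$ is as in Lemma \ref{lem:overlap} and
\[
m'=\sum_{(k,g)}\frac1{|F_k|}\sum_{u\in F_k}\one_{ugB_{k,g}}.
\]
By invariance of $\mu$, both $m$ and $m'$ have integral $p_L$. We have $e\in D$ whenever exactly one candidate of the first kind is selected and none of the second. So by independence and the union bound,
\[
P(e\in D\mid X)\ge\delta m\cdot\max\{0,\,1-\delta(m+m')\}\ge\delta m\Big(1-\sqrt{\delta(m+m')}\Big).
\]
Integrate, and apply the Cauchy--Schwarz inequality and Lemma \ref{lem:overlap}. With $\eta=\sqrt{(4C+2)\delta}$, this gives
\[
P(e\in D)\ge\delta p_L-\delta\sqrt{(2C+1)p_L}\,\sqrt{2\delta p_L}=\delta p_L(1-\eta).
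\]

\medskip
By Steps 3 and 4, Lemma \ref{lem:erasure} applies with $d=\delta p(1-\eta)$. Letting $L\to\infty$ in \eqref{eq:decode} and \eqref{eq:cost}, we obtain
\[
h\le\big(1-\delta p(1-\eta)\big)h+\delta p\alpha .
\]
As $\delta p>0$, this says that $\alpha\ge(1-\eta)h$. Finally let $\delta\to0$, so that $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $T_k\ge1$, we may assume $h>0$. Let $0<\alpha<h$, and let $V_k$ be the union of the windows of size at most $2^{\alpha|F_k|}$. The windows are nested, so $|V_k|\le2^{\alpha|F_k|}$. By Proposition \ref{prop:main}, for almost every $x$ and all large $k$ the pattern $x(F_k)$ has no disjoint repetition in $V_k$, and hence $T_k(x)>2^{\alpha|F_k|}$. Let $\alpha$ increase to $h$ along a sequence.
\end{proof}

\section{The remaining bounds for return times and densities}\label{sec:rest}

The upper bounds below are proved by Hochman's argument, in condensed form. For $U_*$ we follow his use of interpolation sequences, but finish with the Borel--Cantelli lemma in place of the case analysis of \cite[Section 4.5]{Ho}. Note that $\sum_k2^{-t|F_k|}<\infty$ for every $t>0$.

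\subsection{A density lemma}

For $E\subseteq\Sigma^G$ let $S_n(E,x)=|\{w\in W_n:wx\in E\}|$.

\begin{lem}\label{lem:density}
Let $E\subseteq E'\subseteq\Sigma^G$ be measurable, let $\theta>0$, and put
\[
B=\{x\in E: S_n(E,x)\le\theta S_n(E',x)\text{ for some }n\}.
\]
If $\{W_n\}$ is incompressible with constant $c$, then $\mu(B)\le c\theta\mu(E')$. When $E'=\Sigma^G$, it suffices that $\{W_n\}$ be filling with constant $c$.
\end{lem}

\begin{proof}
By monotone convergence we may restrict the definition of $B$ to $n\le M$. Let $K=\bigcup_{n\le M}W_n$. Fix $x$ and $N$, and to each $f\in F_N$ with $fx\in B$ attach an index $n(f)\le M$ which witnesses this. Go through these $f$ in order of nonincreasing $n(f)$, keeping $W_{n(f)}f$ whenever $f$ is not yet covered. The result is an incremental list $W_{n(i)}f_i$ which covers all of them. Hence, under either hypothesis,
\begin{align*}
|\{f\in F_N:fx\in B\}|&\le\sum_iS_{n(i)}(E,f_ix)\le\theta\sum_iS_{n(i)}(E',f_ix)\\
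&\le c\theta\,|\{f\in KF_N:fx\in E'\}|.
\end{align*}
Integrate over $x$, divide by $|F_N|$ and let $N\to\infty$.
\end{proof}

\subsection{The upper bounds for $U^*$ and $T^*$}

Here, and only here, we use the Shannon--McMillan--Breiman theorem \cite{Li}: under our assumptions on $\{F_k\}$, we have $-\frac1{|F_k|}\log\mu([x(F_k)])\to h$ for almost every $x$.

\begin{proof}[Proof of Theorem \ref{thm:upper} and of the first part of Theorem \ref{thm:density}]
Let $\varepsilon>0$, and suppose first that $\{W_n\}$ is filling with constant $c$. At most $2^{(h+\varepsilon)|F_k|}$ cylinders over $F_k$ have measure at least $2^{-(h+\varepsilon)|F_k|}$, and almost every $x$ lies in one of them for all large $k$. Apply Lemma \ref{lem:density} to each such cylinder $E$, with $E'=\Sigma^G$ and $\theta=2^{-(h+2\varepsilon)|F_k|}$. The resulting sets $B$ have total measure at most $c\,2^{-\varepsilon|F_k|}$. By the Borel--Cantelli lemma, for almost every $x$ and all large $k$,
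\begin{equation}\label{eq:many}
S_n([x(F_k)],x)>2^{-(h+2\varepsilon)|F_k|}|W_n|
\end{equation}
for every $n$. A given right translate of $F_k$ meets $F_kg$ for at most $|F_k|^2$ elements $g$. So a greedy choice starting from $e$ shows that $|W_n|U_{k,n}(x)\ge|F_k|^{-2}S_n([x(F_k)],x)$. Hence $U^*\le h+2\varepsilon$.

Under the hypotheses of Theorem \ref{thm:upper}, let $n(k)$ be the least $n$ with $|W_n|\ge2^{(h+3\varepsilon)|F_k|}$. The growth condition gives $\frac1{|F_k|}\log|W_{n(k)}|\to h+3\varepsilon$. For $n=n(k)$, inequality \eqref{eq:many} holds in the quasi-filling case as well. Indeed, we can apply the lemma to the constant sequence $W_{n(k)}$, and $c_n=O(|W_n|^t)$ for all $t>0$, so $\sum_kc_{n(k)}2^{-\varepsilon|F_k|}<\infty$.

Thus in either case $x(F_k)$ eventually has more than $2^{\varepsilon|F_k|}>|F_k|^2$ repetitions in $W_{n(k)}$, and one of them must be disjoint. Then $R_k\le n(k)$, and $T_k\le|W_{n(k)}|$ by the minimality of $n(k)$. Hence $T^*\le h+3\varepsilon$. Both results follow on letting $\varepsilon\to0$ along a sequence.
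\end{proof}

\subsection{The lower bound for $U_*$}

\begin{proof}[Proof of the second part of Theorem \ref{thm:density}]
We may assume that $h>0$, and that one constant $c$ serves in all the hypotheses. Fix $0<\alpha<\beta<\gamma<h$. For large $k$ choose a member $V_k$ of the interpolation sequence with $2^{\beta|F_k|}\le|V_k|\le2^{\gamma|F_k|}$. Let $E_k$ be the set of $x$ such that $x(F_k)$ has no disjoint repetition in $V_k$. By Proposition \ref{prop:main} and Theorem \ref{thm:main}, for almost every $x$ and all large $k$ we have $x\in E_k$, and also $U_{k,n}(x)=1/|W_n|$ whenever $|W_n|<|V_k|$. So $U_*\ge\alpha$ will follow from the Borel--Cantelli lemma if the sets
\[
J_k=\{x\in E_k: U_{k,n}(x)>2^{-\alpha|F_k|}\text{ for some }n\text{ with }|W_n|\ge|V_k|\}
\]
have summable measures.

Let $\varphi\in\Sigma^{F_k}$ and $x\in J_k\cap[\varphi]$, with $n$ as in the definition of $J_k$. Put $Q=\{w\in W_n:wx\in E_k\cap[\varphi]\}$. If $w$ and $gw$ are both in $Q$, with $g\in V_k$, then $(wx)(F_k)$ repeats at $g$. This repetition is not disjoint, so $g\in F_k^{-1}F_k$. Thus $|V_kw\cap Q|\le|F_k|^2$ for every $w\in Q$. Cover $Q$ by an incremental list $V_kw_1,\dots,V_kw_r$ with $w_i\in Q$. Then $r|V_k|\le c|V_kW_n|\le c^2|W_n|$. Since $S_n([\varphi],x)>2^{-\alpha|F_k|}|W_n|$, we get
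\[
S_n(E_k\cap[\varphi],x)=|Q|\le r|F_k|^2\le\theta_kS_n([\varphi],x),\qquad
\theta_k=c^2|F_k|^2\,2^{-(\beta-\alpha)|F_k|}.
\]
Lemma \ref{lem:density} now gives $\mu(J_k\cap[\varphi])\le c\theta_k\mu([\varphi])$. Summing over $\varphi$, we find $\mu(J_k)\le c\theta_k$, which is summable in $k$. Let $\alpha$ increase to $h$ along a sequence.
\end{proof}

\section{Open questions}\label{sec:open}

Hochman asks in \cite[Section 5]{Ho} when overlapping repetitions can be allowed in Theorem \ref{thm:main}, which groups have filling or incompressible windows, and how far the hypotheses for $U_*\ge h$ can be relaxed. These questions are not addressed here. Regarding the first, Section \ref{sec:lower} uses disjointness only in Step 4, to ensure that no candidate is of both kinds.

Temperedness also enters only in Step 4, through Lemma \ref{lem:overlap}. Since Theorem \ref{thm:main} no longer rests on the pointwise theorems, one may ask how their ranges of validity compare.

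\begin{question}
Let $\{F_k\}$ be a F\o{}lner sequence with $|F_k|/\log k\to\infty$, along which the Shannon--McMillan--Breiman theorem holds for every ergodic process. Must Theorem \ref{thm:main} hold along $\{F_k\}$?
\end{question}

\end{document}
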